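\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\newtheorem{la}{Lemma}
\numberwithin{la}{section}
\newtheorem*{tha}{Theorem A}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Fixed points of composite maps]{A short proof of Bergweiler's theorem on fixed points of composite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler showed that the composition of two quasiregular self-maps of $\R^d$, each with an essential singularity at $\infty$, has infinitely many fixed points. We give a short proof based on the Brouwer degree and the Zalcman--Miniowitz lemma. It does not use the Picard--Rickman theorem, an islands theorem or Harnack's inequality.
\end{abstract}
\maketitle

\section{Introduction and main result}
In 1990 Bergweiler~\cite{Ber90} settled a conjecture of Gross by proving the following theorem.

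\begin{tha}
A composition of two transcendental entire functions has infinitely many fixed points.
\end{tha}

The proof relied on Wiman--Valiron theory. He later found an approach through normal families which also works in higher dimensions~\cite[Theorem~1]{Ber06}. Call a quasiregular map $\R^d\to\R^d$ \emph{transcendental} if $\infty$ is an essential singularity of it.

\begin{thm}[Bergweiler]\label{main}
If $d\geq 2$ and $f,g:\R^d\to\R^d$ are transcendental quasiregular maps, then the set of fixed points of $f\circ g$ is infinite.
\end{thm}

Our aim is a simpler proof of Theorem~\ref{main}, and hence of Theorem~A. The separate planar theorems of~\cite{Ber06}, on multipliers and on nonreal fixed points, are not considered here.

The proof in~\cite{Ber06} has two cases, depending on whether certain rescalings of $f$ and $g$ are quasinormal. In the harder case a second rescaling is introduced and compared with the first by Harnack's inequality. Fixed points are then found by counting the islands provided by a theorem of Siebert~\cite{Sie}. That theorem rests on Miniowitz's version~\cite{Min} of Zalcman's lemma~\cite{Zal} and on Rickman's deep analogue~\cite{Ric80} of Picard's theorem.

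Two observations shorten this route. First, if $f\circ g$ has only finitely many fixed points, then a degree count in $\R^d\times\R^d$ gives an inequality between the minimum moduli of $f$ and $g$. It leads to one explicit rescaling in which both maps fail to be normal on sets of positive length. This replaces the case distinction and Harnack's inequality. Second, with sets this large we only need to know that the values omitted by a nonconstant quasiregular map of $\R^d$ form a set of length zero. This basic fact~\cite{MRV} is ten years older than Rickman's theorem and much easier. No islands are needed.

From~\cite{Ber06} we keep the plan of rescaling $f$ and $g$ together and matching two points of non-normality. Lemma~\ref{growth} below, with its proof, is also from there, as is the argument of Lemma~\ref{nonnormal} in the case of finite exceptional sets. Periodic points were obtained directly from Zalcman limits by Schwick~\cite{Sch}, Bargmann~\cite{Bar} and Berteloot and Duval~\cite{BD}. The last step of our proof is a two-variable form of the degree argument by which Okuyama and Pankka~\cite{OP} do this for quasiregular maps. In the plane, a large minimum modulus was exploited through polynomial-like maps in~\cite{Ber91}; see also~\cite{BL}. The function called $m^*$ below appears in~\cite{OPS}.

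In \S\ref{prelim} we state the standard results that we use and prove three short lemmas. Theorem~\ref{main} is proved in \S\ref{proof}.

\section{Proof of Theorem~\ref{main}}
\subsection{Preliminary Lemmas}\label{prelim}
Throughout, $d\geq2$ and $B(r):=\{x\in\R^d:|x|<r\}$. A \emph{null set} is a set of one-dimensional Hausdorff measure zero. Normality refers to the spherical metric, and a sequence is normal at a point if it is normal in some neighborhood of that point.

We write $\deg(f,U,a)$ for the Brouwer degree. We use its homotopy invariance and excision property, and the fact that the degree of $(x,y)\mapsto(g(x),f(y))$ on $U\times V$ over $(a,b)$ is $\deg(g,U,a)\deg(f,V,b)$.

By Reshetnyak's theorem~\cite[\S I.4]{Rick}, a nonconstant quasiregular map $f$ is open, discrete and sense-preserving. Thus it obeys the maximum principle, and
\begin{equation}\label{count}
\deg(f,U,a)\geq\operatorname{card}\bigl(U\cap f^{-1}(a)\bigr)
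\end{equation}
if $U$ is a ball whose closure lies in the domain of $f$ and $a\notin f(\partial U)$.

The next two lemmas contain the remaining results that we quote.

\begin{la}\label{limits}
Let $D\subset\R^d$ be a domain and let $f_n:D\to\R^d$ be $K$-quasiregular maps.
\begin{enumerate}
\item[(i)] If $(f_n)$ is uniformly bounded, then it is normal.
\item[(ii)] If $(f_n)$ converges locally uniformly in the spherical metric, then the limit is either a $K$-quasiregular map $D\to\R^d$, possibly constant, or identically $\infty$.
\item[(iii)] If $(f_n)$ is not normal at $a\in D$, then, along a subsequence, there are $a_n\to a$ and $\rho_n\to0^+$ such that
$$f_n(a_n+\rho_nv)\to\varphi(v)$$
locally uniformly in $\R^d$, where $\varphi:\R^d\to\R^d$ is nonconstant and quasiregular.
\end{enumerate}
\end{la}

For (i) see~\cite[Theorem~III.1.11]{Rick}. Part (ii) combines Reshetnyak's convergence theorem~\cite[\S VI.8]{Rick} with Hurwitz's theorem~\cite[Lemma~2]{Min}. Part (iii) is the Zalcman--Miniowitz lemma~\cite[Lemma~1]{Min} in its pointwise form~\cite[Theorem~2.2]{OP}; the limit has no poles by~(ii). We call $\varphi$ a \emph{Zalcman limit} at $a$.

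\begin{la}\label{omit}
Let $f:\R^d\to\R^d$ be nonconstant and quasiregular. Then $\R^d\setminus f(\R^d)$ is a closed null set. If $f$ is transcendental, then it takes some value infinitely often.
\end{la}

These are weak forms of the Liouville and Casorati--Weierstrass theorems of Martio, Rickman and V\"ais\"al\"a~\cite{MRV}; see also~\cite[\S III.2]{Rick}. By those theorems the omitted values, and for transcendental $f$ even the values taken finitely often, form a set of capacity zero. Such a set has Hausdorff dimension zero~\cite[\S VII.1]{Rick}.

For a quasiregular map $f:\R^d\to\R^d$ and $r\geq 0$ put
$$M(r,f):=\max_{|x|=r}|f(x)|,\qquad m(r,f):=\min_{|x|=r}|f(x)|$$
and
$$m^*(r,f):=\max_{0\leq s\leq r}m(s,f).$$
These functions are continuous in $r$. Both $M$ and $m^*$ are nondecreasing, and $m^*(r,f)\leq M(r,f)$.

\begin{la}\label{degree}
If $f$ is transcendental and $m(s_n,f)\to\infty$, then
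$$\deg(f,B(s_n),0)\to\infty.$$
\end{la}
\begin{proof}
Let $c$ be a value that $f$ takes infinitely often. As soon as $m(s_n,f)>|c|$ we have $\deg(f,B(s_n),0)=\deg(f,B(s_n),c)$. Since $s_n\to\infty$, the claim follows from~\eqref{count}.
\end{proof}

\begin{la}\label{growth}
If $f$ is transcendental, then $M(2r,f)/M(r,f)\to\infty$ as $r\to\infty$. In particular, $M(r,f)\geq r$ for large $r$.
\end{la}
\begin{proof}
We follow~\cite[Lemma~3.3]{Ber06}. If the first claim fails, then for some sequence $r_n\to\infty$ the maps $h_n(x):=f(r_nx)/M(r_n,f)$ are uniformly bounded in $B(2)$. By Lemma~\ref{limits} we may assume that they converge there to a quasiregular map $h$. As $M(r_n,f)\to\infty$, we have $h(0)=0$, while $M(1,h)=1$. So $h$ is nonconstant, hence discrete, and $m(t,h)>0$ for some $t\in(0,1)$. Then $m(tr_n,f)\to\infty$, although
$$\deg(f,B(tr_n),0)=\deg(h_n,B(t),0)=\deg(h,B(t),0)$$
for large $n$. This contradicts Lemma~\ref{degree}. The second claim follows by iterating the inequality $M(2r,f)\geq4M(r,f)$, valid for large $r$.
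\end{proof}

\begin{la}\label{nonnormal}
Let $f$ be transcendental, let $r_n,R_n\to\infty$, and suppose that
$$m^*(R_n,f)\leq r_n\leq M(R_n,f).$$
Put $f_n(y):=f(R_ny)/r_n$. If $E$ is a closed null set, then no subsequence of $(f_n)$ is normal in $\R^d\setminus E$.
\end{la}
\begin{proof}
Locally Lipschitz maps preserve null sets. Applying this to $y\mapsto|y|$, we find $s\in(0,1)$ and $t>2$ such that $\partial B(s)$ and $\partial B(t)$ miss $E$. Applying it to the radial projection from a point outside $E$, we see that the rays from this point which miss $E$ have dense union. Hence the open set $\R^d\setminus E$ is connected.

Suppose that a subsequence converges locally uniformly in $\R^d\setminus E$. The limit is not identically $\infty$, because $m(s,f_n)\leq1$. By Lemma~\ref{limits}(ii) it is finite everywhere, so $M(t,f_n)$ is bounded along the subsequence. But Lemma~\ref{growth} gives
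$$M(t,f_n)\geq \frac{M(2R_n,f)}{M(R_n,f)}\to\infty,$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
Assume that $f\circ g$ has only finitely many fixed points. Equivalently, the map
$$\Phi:\R^d\times\R^d\to\R^d\times\R^d,\qquad \Phi(x,y):=\bigl(g(x)-y,\,f(y)-x\bigr),$$
has only finitely many zeros.

\medskip
\emph{Step 1: The minimum moduli.} We claim that
\begin{equation}\label{key}
m^*\bigl(m^*(r,g),f\bigr)\leq r\qquad\text{for all large } r.
\end{equation}
Otherwise, for a sequence of values $r\to\infty$, there are $s\leq r$ and $t\leq m(s,g)$ with $m(t,f)>r$. Along this sequence $m(t,f)$ tends to $\infty$, and hence so do $t$, $m(s,g)$ and $s$. After decreasing $t$ slightly we have
$$m(s,g)>t\qquad\text{and}\qquad m(t,f)>s.$$
Therefore the homotopy $(g(x)-\tau y,\,f(y)-\tau x)$, $0\leq\tau\leq1$, has no zero on the boundary of $W:=B(s)\times B(t)$. Indeed, its first component is nonzero there if $|x|=s$, and its second if $|y|=t$. Thus
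$$\deg(\Phi,W,0)=\deg(g,B(s),0)\,\deg(f,B(t),0).$$
The right side tends to $\infty$ by Lemma~\ref{degree}. The left side is constant once $W$ contains all zeros of $\Phi$. This proves~\eqref{key}.

\medskip
\emph{Step 2: The scales.} Put
$$r_n:=M(n,f)\qquad\text{and}\qquad R_n:=\max\{n,\,m^*(r_n,g)\}.$$
For large $n$, Lemma~\ref{growth} gives $n\leq r_n\leq M(r_n,g)$, so that
$$m^*(r_n,g)\leq R_n\leq M(r_n,g).$$
From $m^*(n,f)\leq r_n$, from \eqref{key} with $r=r_n$, and from $R_n\geq n$ we obtain
$$m^*(R_n,f)\leq r_n\leq M(R_n,f).$$
Hence Lemma~\ref{nonnormal} applies to both sequences
$$f_n(y):=\frac{f(R_ny)}{r_n}\qquad\text{and}\qquad g_n(x):=\frac{g(r_nx)}{R_n}.$$

\medskip
\emph{Step 3: Two matching limits.} We find, along one subsequence, Zalcman limits $\varphi$ of $(f_n)$ at a point $a$ and $\psi$ of $(g_n)$ at a point $b\neq0$ such that
\begin{equation}\label{match}
b\in\varphi(\R^d)\qquad\text{and}\qquad a\in\psi(\R^d).
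\end{equation}

Go through the balls with rational center and radius in turn. Whenever the current subsequence of $(f_n)$ fails to be normal at some point of the current ball, select one such point $a$ and pass to a further subsequence which yields a Zalcman limit $\varphi_a$ at $a$. Let $A$ be the countable set of selected points, and restrict $n$ to the diagonal subsequence. Along it, all the limits $\varphi_a$ exist. Moreover, $(f_n)$ is now normal in every rational ball that misses $A$, and hence in $\R^d\setminus\overline A$. By Lemma~\ref{nonnormal}, $\overline A$ is not a null set.

By the same lemma, the closed set of points at which the corresponding subsequence of $(g_n)$ is not normal is not a null set either. On the other hand,
$$\{0\}\cup\bigcup_{a\in A}\bigl(\R^d\setminus\varphi_a(\R^d)\bigr)$$
is a null set by Lemma~\ref{omit}. So $(g_n)$ fails to be normal at some point $b\neq0$ which lies in the range of every $\varphi_a$. Pass to a subsequence which yields a Zalcman limit $\psi$ of $(g_n)$ at $b$. The closed null set $\R^d\setminus\psi(\R^d)$ cannot contain $A$, as it would then contain $\overline A$. Any $a\in A\cap\psi(\R^d)$ satisfies~\eqref{match} with $\varphi:=\varphi_a$.

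\medskip
\emph{Step 4: The fixed points.} We now have
$$g_n(b_n+\sigma_nu)\to\psi(u)\qquad\text{and}\qquad f_n(a_n+\rho_nv)\to\varphi(v)$$
locally uniformly, where $b_n\to b$, $a_n\to a$ and $\sigma_n,\rho_n\to0$. By~\eqref{match} and discreteness there are balls $U$ and $V$ with $a\in\psi(U)\setminus\psi(\partial U)$ and $b\in\varphi(V)\setminus\varphi(\partial V)$. Writing $x=b_n+\sigma_nu$ and $y=a_n+\rho_nv$, we have
$$\bigl(g_n(x)-y,\,f_n(y)-x\bigr)\to\bigl(\psi(u)-a,\,\varphi(v)-b\bigr)$$
uniformly for $(u,v)\in\overline U\times\overline V$. The limit has no zero on the boundary, and its degree over $0$ is $\deg(\psi,U,a)\deg(\varphi,V,b)$, which is positive by~\eqref{count}. So for large $n$ the left side vanishes at some point of $U\times V$.

This gives points $x_n\to b$ with $f_n(g_n(x_n))=x_n$, that is,
$$f(g(r_nx_n))=r_nx_n.$$
Since $b\neq0$, the fixed points $r_nx_n$ tend to $\infty$, contrary to our assumption.\qed

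\begin{rem}
If only Theorem~A is wanted and Picard's little theorem is allowed, then null sets and the diagonal argument can be dropped. In Step~3 take Zalcman limits of $(f_n)$ at just two distinct points, and choose $b\neq0$ outside the at most two values which these limits omit. The range of $\psi$ contains one of the two points. Lemma~\ref{nonnormal} is then needed only for finite sets~$E$.
\end{rem}

\end{document}
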